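\documentclass[letterpaper,12pt]{amsart}

\usepackage[abbrev]{amsrefs}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{slashed}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Dc}{\slashed{D}}
\newcommand{\n}{\nabla}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[$L^p$-independence for the Dirac operator]{A short proof of the $L^p$-independence of the spectrum of the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charalambous and Gro{\ss}e showed that the $L^p$-spectrum of the square of a Dirac operator does not depend on $p$, provided that the Ricci curvature and the Clifford contraction have lower bounds and the volume growth is uniformly subexponential. We give a short proof which uses no heat kernel, nor any other integral kernel. Instead we bound the resolvent of the Dirac operator itself in the supremum norm, by combining a weighted $L^2$ inequality with a mean value inequality. This also gives the $p$-independence of the spectrum of the Dirac operator, without the two additional hypotheses of the original theorem.
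\end{abstract}
\maketitle

\section{Introduction}

An elliptic operator on a noncompact manifold has a spectrum on each of the spaces $L^p$, and these spectra need not agree. When they do, one may work with whichever exponent is most convenient. Wang \cite{Wang97} exploited this to determine the $L^2$-spectrum of the Laplacian from test functions that are controlled only in $L^1$. It is therefore useful to understand which geometric conditions force $p$-independence, and why.\medskip

Hempel and Voigt \cites{HemVo2,HemVo} treated Schr\"odinger operators on $\mathbb R^n$. Kordyukov \cite{Kordu} and Shubin \cite{Shubin} treated uniformly elliptic operators under bounded geometry and subexponential growth. For the Laplacian on functions, Sturm \cite{sturm} showed that a lower Ricci bound and uniformly subexponential growth suffice. His method passes from bounds for the heat kernel to bounds for the kernel of a power of the resolvent. It was carried over to differential forms in \cites{Char1,Braun}, and recently to simplicial complexes in \cite{BK}. Davies \cite{Dav95} found a shorter argument for polynomial growth, and Kunstmann and Vogt \cite{KV} gave an abstract criterion in terms of weighted norm estimates. Another route, through the wave equation, is due to Taylor \cite{Tay}. Charalambous and Lu \cite{ChLu} combined it with heat kernel bounds to handle forms without bounded geometry.\medskip

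The spectrum of the Dirac operator varies with $p$ on hyperbolic space, by work of Ammann and Gro{\ss}e \cite{AG16}. Charalambous and Gro{\ss}e \cite{CG}*{Thm.~1.1} obtained the analogue of Sturm's theorem for Dirac operators. Our goal is a short proof of their result, in the following stronger form.

\begin{thm}\label{main}
Let $D$ be the Dirac operator of a Clifford bundle $S$ over a complete Riemannian manifold $M^n$. Assume that the Ricci curvature and the Clifford contraction $\mathcal R$ of \eqref{Wei} have lower bounds, and that $M$ has uniformly subexponential volume growth. Then for every $p\in[1,\infty]$
\[
\sigma(D_p)=\sigma(D_2)\qquad\text{and}\qquad \sigma(D_p^2)=\sigma(D_2^2).
\]
Every isolated point of $\sigma(D_2^2)$ is an eigenvalue of $D_p^2$. Its algebraic and geometric multiplicities, finite or infinite, are equal and do not depend on $p$.
\end{thm}

In particular, all the operators $D_p^2$ have the same isolated eigenvalues of finite multiplicity. The operators are defined in Section~\ref{sec2}, and Appendix~\ref{app} shows that $D_p^2$ is the heat semigroup generator used in \cite{CG}.\medskip

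In \cite{CG} the assertion on $D_p$ is made for $p<\infty$, under the further hypotheses that $\sigma(D_2)$ is symmetric and that $\sigma(D_1)\neq\mathbb C$. Neither is needed here. (For $D=d+d^*$, resolvent bounds on $L^1$ closely related to the second hypothesis are proved in \cite{ChLu}*{Sec.~2}.) As a result, no condition on the dimension or on isometries appears in the spin case.

\begin{corl}\label{spin}
On a complete spin manifold with a lower Ricci bound and uniformly subexponential volume growth, the classical Dirac operator satisfies $\sigma(\Dc_p)=\sigma(\Dc_2)$ and $\sigma(\Dc^2_p)=\sigma(\Dc^2_2)$ for all $p\in[1,\infty]$.
\end{corl}

The proof in \cite{CG} uses semigroup domination, Gaussian bounds, perturbation theory for quadratic forms, a kernel estimate for $(D^2-\xi)^{-m}$ with $m>n+2$, a descent from this power to the resolvent, and a theorem on cores. We avoid all of these steps by working with the first order equation $(D-z)u=f$. Let $z\notin\sigma(D_2)$, let $V(x,1)$ be the volume of the unit ball at $x$, and put $w=e^{-\eps d(x,\cdot)}$ with $\eps$ small. The argument comes down to the chain
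\begin{align*}
|u(x)|^2&\lesssim \|f\|_\infty^2+\frac1{V(x,1)}\int_M w^2|u|^2\\
&\lesssim \|f\|_\infty^2+\frac1{V(x,1)}\int_M w^2|f|^2\ \lesssim\ \|f\|_\infty^2 .
\end{align*}
The first inequality is local, and it is the only place where curvature enters. The second takes one line, because the commutator of $D$ with $w$ has order zero. The third is the growth hypothesis. Duality and interpolation then give the theorem for $D$, and the statements on $D^2$ follow by factorization. Apart from textbook facts, the one result we quote is the Sobolev inequality on unit balls.\medskip

The individual tools are classical. Exponential weights go back to Combes and Thomas \cite{CT}, and pairing them with local regularity is common to \cites{HemVo2,Shubin,sturm,KV,CG}. Bounding a resolvent on $L^\infty$ by localized estimates is in the spirit of Stewart \cite{Stewart}. The mean value inequality is obtained by Moser's iteration \cite{Moser}, with the inhomogeneous term absorbed as in \cite{GT}*{Chap.~8}; see \cite{AS} for an earlier use of this iteration for spinors. The arguments for the easy inclusion of spectra and for multiplicities are adapted from Hempel and Voigt. What we contribute is the observation that, when applied to $D$ rather than to $D^2$, these tools bound the resolvent directly.\medskip

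Section~\ref{sec3} contains the local estimate. We treat $D_p$ in Section~\ref{sec4} and $D_p^2$ in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Spinorial preliminaries}

Throughout, $M^n$ is complete and connected, and $S$ is a Clifford bundle over $M$ as in \cite{Roe}*{Chap.~3}, with Hermitian metric $\langle\cdot,\cdot\rangle$, connection $\n$ and Dirac operator $D$. We call its sections spinors. Integrals refer to the Riemannian measure, and we write $(u,u')=\int_M\langle u,u'\rangle$ and $\|u\|_p=\|u\|_{L^p}$. The ball of radius $r$ about $x$ is $B(x,r)$, and its volume is $V(x,r)$.\medskip

The operator $D$ is elliptic and formally self-adjoint. It satisfies the Weitzenb\"ock formula
\begin{equation}\label{Wei}
D^2=\n^*\n+\mathcal R,
\end{equation}
where the Clifford contraction $\mathcal R$ is a symmetric endomorphism of $S$. For a real Lipschitz function $\phi$ and a smooth spinor $u$ we have, almost everywhere and in the sense of distributions,
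\begin{equation}\label{Leib}
D(\phi u)=\phi\,Du+\n\phi\cdot u,\qquad |\n\phi\cdot u|=|\n\phi|\,|u|.
\end{equation}

\subsection{Spectral preliminaries}

We write $\sigma(H)$ for the spectrum of an operator $H$, $\rho(H)$ for its resolvent set, and $p^*$ for the exponent dual to $p$.

\begin{Def}
For $p<\infty$, let $D_p$ be the closure in $L^p(S)$ of $D$ on $C_c^\infty(S)$. Let $D_\infty$ be the adjoint of $D_1$ for the pairing $(\cdot,\cdot)$. For every $p$, let $D_p^2$ be the square of $D_p$, with domain $\{u\in\dom(D_p) : D_pu\in\dom(D_p)\}$.
\end{Def}

Since $M$ is complete, $D_2$ is self-adjoint \cite{Cher}. Its domain therefore consists of all $u\in L^2$ with $Du\in L^2$ in the sense of distributions. For $z\in\rho(D_2)$ we put $R(z)=(D_2-z)^{-1}$ and
\[
N_p(z)=\sup\bigl\{|(R(z)f,g)| \,:\, f,g\in C_c^\infty(S),\ \|f\|_p\le1,\ \|g\|_{p^*}\le 1\bigr\}.
\]
Thus $N_p(z)\in(0,\infty]$ is the best constant in $\|R(z)f\|_p\le N_p(z)\|f\|_p$ on $C_c^\infty(S)$. By approximation, the supremum is unchanged if $f,g$ range over $L^1\cap L^\infty$. Since $R(z)^*=R(\bar z)$, we have $N_{p^*}(z)=N_p(\bar z)$. The Riesz--Thorin theorem, applied in a measurable orthonormal frame of $S$, now gives
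\begin{equation}\label{RT}
N_q(z)\le\max\{N_p(z),N_p(\bar z)\}\qquad\text{for all $q$ between $p$ and $p^*$.}
\end{equation}

\section{Mean Value Properties}\label{sec3}

In this section we assume that $\mathrm{Ric}\ge-K_0$ and $\mathcal R\ge-K_1$, where $K_0,K_1\ge0$. The Ricci bound is used only through the local Sobolev inequality of Saloff-Coste \cite{saco}*{Thm.~3.1}: there are constants $\kappa>1$ and $C_S$, depending only on $n$ and $K_0$, such that
\begin{equation}\label{Sob}
\Bigl(\frac1{V(x,1)}\int_M|\phi|^{2\kappa}\Bigr)^{1/\kappa}\le\frac{C_S}{V(x,1)}\int_M\bigl(|\n\phi|^2+\phi^2\bigr)
\end{equation}
for all $x\in M$ and all Lipschitz functions $\phi$ that vanish outside $B(x,1)$. One may take $\kappa=\nu/(\nu-2)$ with $\nu=\max\{n,3\}$. The bound on $\mathcal R$ supplies an inequality in the opposite direction.

\begin{lem}\label{Cacc}
Let $u$ be a smooth spinor, let $F>0$ and $a\ge1$ be constants, and put $v=(|u|^2+F^2)^{1/2}$ and $A=a^2+K_1$. Suppose that $|Du|\le av$. Then for every $q\ge1$ and every compactly supported Lipschitz function $\chi\ge0$,
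\[
\|\n(\chi v^q)\|_2+\|\chi v^q\|_2\le 7Aq\,\bigl\|(\chi+|\n\chi|)\,v^q\bigr\|_2 .
\]
\end{lem}

\begin{proof}
The function $v$ is smooth and positive, and $v\n v=\operatorname{Re}\langle\n u,u\rangle$. In particular $|\n v|\le|\n u|$. Let $\phi=\chi^2v^{2q-2}$. We apply \eqref{Wei} to $u$, pair with $\phi u$, integrate by parts and take real parts:
\[
\int_M\phi|\n u|^2+v\langle\n v,\n\phi\rangle+\phi\langle\mathcal Ru,u\rangle
=\int_M\phi|Du|^2+\operatorname{Re}\langle Du,\n\phi\cdot u\rangle .
\]
Hence
\begin{equation}\label{weak}
\int_M\phi|\n v|^2+v\langle\n v,\n\phi\rangle\le A\int_Mv^2\bigl(\phi+|\n\phi|\bigr).
\end{equation}
In terms of $h=v^q$, the two integrands satisfy
\begin{align*}
\phi|\n v|^2+v\langle\n v,\n\phi\rangle&=\tfrac{2q-1}{q^2}\,\chi^2|\n h|^2+\tfrac2q\,\chi h\langle\n h,\n\chi\rangle,\\
v^2\bigl(\phi+|\n\phi|\bigr)&\le(\chi+|\n\chi|)^2h^2+2\chi^2h|\n h| .
\end{align*}
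Put $X=\|\chi\n h\|_2$ and $Y=\|(\chi+|\n\chi|)h\|_2$. Multiplying \eqref{weak} by $q$ and using the Cauchy--Schwarz inequality, we get
\[
X^2-2XY\le Aq\,(Y^2+2XY).
\]
Since $Aq\ge1$, either $X\le Y$ or $X^2\le5AqXY$. In both cases $X\le5AqY$. The left side of the asserted inequality is at most $X+2Y$.
\end{proof}

\begin{prop}\label{MV}
Under the assumptions of Lemma~\ref{Cacc} there is a constant $C=C(n,K_0,K_1,a)$ such that, for all $x\in M$,
\[
|u(x)|^2\le C\Bigl(F^2+\frac1{V(x,1)}\int_{B(x,1)}|u|^2\Bigr).
\]
\end{prop}

\begin{proof}
For $j\ge0$ let
\[
B_j=B\bigl(x,\tfrac12+2^{-j-1}\bigr),\qquad I_j=\frac1{V(x,1)}\int_{B_j}v^{2\kappa^j}.
\]
Choose a Lipschitz function $0\le\chi_j\le1$ that equals $1$ on $B_{j+1}$, vanishes outside $B_j$, and has $|\n\chi_j|\le2^{j+2}$. We apply \eqref{Sob} to $\chi_jv^{\kappa^j}$, and then Lemma~\ref{Cacc} with $q=\kappa^j$. This gives
\[
I_{j+1}^{1/\kappa}\le C_S\bigl(7A\kappa^j2^{j+3}\bigr)^2I_j\le b^{\,j+1}I_j
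\]
for a constant $b=b(n,K_0,K_1,a)>1$. Raising to the power $\kappa^{-j}$ and iterating, we find
\[
I_j^{\kappa^{-j}}\le b^{\,s}I_0,\qquad\text{where }\ s=\sum_{i\ge0}(i+1)\kappa^{-i}<\infty .
\]
As $v$ is continuous and every $B_j$ contains $B(x,\frac12)$, the lower limit of the left side is at least $v(x)^2\ge|u(x)|^2$. Finally, $I_0$ is the expression in parentheses in the statement.
\end{proof}

\section{$L^p$-Independence of the Spectrum of $D_p$}\label{sec4}

In this section we prove the first equality of Theorem~\ref{main}. We start with the growth condition, which is that of \cite{sturm}.

\begin{Def}
The volume growth of $M$ is \emph{uniformly subexponential} if to each $\eps>0$ there corresponds a constant $C(\eps)$ with $V(x,r)\le C(\eps)V(x,1)e^{\eps r}$ for all $x\in M$ and $r>0$.
\end{Def}

By Fubini's theorem this condition implies
\begin{equation}\label{vol}
\int_Me^{-2\eps d(x,\cdot)}=\int_0^\infty2\eps\, e^{-2\eps r}\,V(x,r)\,dr\le2C(\eps)V(x,1).
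\end{equation}
The next lemma needs no assumption on curvature or volume.

\begin{lem}\label{weight}
Let $0<\eps<\delta=\dist(z,\sigma(D_2))$, let $x\in M$, and put $w=e^{-\eps d(x,\cdot)}$. If $f\in C_c^\infty(S)$, then $u=R(z)f$ is smooth and
\[
(\delta-\eps)\,\|wu\|_2\le\|wf\|_2 .
\]
\end{lem}

\begin{proof}
Smoothness follows from elliptic regularity. We have $w\le1$ and $|\n w|\le\eps w$, and \eqref{Leib} gives $(D-z)(wu)=wf+\n w\cdot u$. Hence $wu\in\dom(D_2)$, and by self-adjointness
\[
\delta\|wu\|_2\le\|(D_2-z)(wu)\|_2\le\|wf\|_2+\eps\|wu\|_2.\qedhere
\]
\end{proof}

We can now bound the resolvent.

\begin{prop}\label{key}
Under the assumptions of Theorem~\ref{main}, $N_p(z)$ is finite for all $z\in\rho(D_2)$ and all $p\in[1,\infty]$.
\end{prop}

\begin{proof}
By \eqref{RT} it suffices to consider $p=\infty$. Let $0\ne f\in C_c^\infty(S)$, $u=R(z)f$ and $F=\|f\|_\infty$. Fix $x\in M$ and take $\eps=\delta/2$ in Lemma~\ref{weight}. Together with \eqref{vol}, the lemma gives
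\[
\int_{B(x,1)}|u|^2\le e^{2\eps}\|wu\|_2^2\le\frac{e^{2\eps}}{\eps^2}\,F^2\int_Mw^2\le\frac{2e^{2\eps}C(\eps)}{\eps^2}\,F^2\,V(x,1).
\]
Since $|Du|\le|z||u|+F$, Proposition~\ref{MV} applies with $a=|z|+1$. It yields $|u(x)|\le CF$, with $C$ independent of $x$ and $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: the spectrum of $D_p$]
Let $p<\infty$ and $z\in\rho(D_2)$. For $\varphi\in C_c^\infty(S)$ we have $\varphi=R(z)(D-z)\varphi$, and so
\[
\|\varphi\|_p\le N_p(z)\,\|(D-z)\varphi\|_p .
\]
This inequality passes to $\dom(D_p)$. Thus $D_p-z$ is injective and has closed range.

Next let $f\in C_c^\infty(S)$. By Proposition~\ref{key}, the smooth spinor $u=R(z)f$ lies in $L^p$, and hence so does $Du=zu+f$. Completeness provides functions $\chi_k\in C_c^\infty(M,[0,1])$ with $\chi_k\to1$ pointwise and $\|\n\chi_k\|_\infty\to0$. By \eqref{Leib}, $\chi_ku\to u$ and $D(\chi_ku)\to Du$ in $L^p$. Therefore $u\in\dom(D_p)$ and $(D_p-z)u=f$. The range of $D_p-z$ is thus dense as well, and $z\in\rho(D_p)$. By the density of $C_c^\infty(S)$ we also obtain
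\begin{equation}\label{cons}
(D_p-z)^{-1}=R(z)\ \text{ on }L^2\cap L^p,\qquad\|(D_p-z)^{-1}\|_{p\to p}=N_p(z).
\end{equation}

Conversely, let $\lambda\in\sigma(D_2)$. For $t>0$, \eqref{RT} and \eqref{cons} give
\[
\frac1t=N_2(\lambda+it)\le\max_\pm\,\bigl\|\bigl(D_p-(\lambda\pm it)\bigr)^{-1}\bigr\|_{p\to p}.
\]
So the resolvent of $D_p$ is unbounded near $\lambda$, and $\lambda\in\sigma(D_p)$.

Finally, $\sigma(D_\infty)$ is the complex conjugate of $\sigma(D_1)=\sigma(D_2)\subset\mathbb R$.
\end{proof}

\begin{rem}
Keep the curvature bounds, but assume only that $V(x,r)\le CV(x,1)e^{\gamma r}$ for one $\gamma\ge0$. If $\delta>\gamma/2$, the proof of Proposition~\ref{key} works with any $\eps\in(\gamma/2,\delta)$. Hence $\sigma(D_p)$ lies within distance $\gamma/2$ of $\sigma(D_2)$. By the Bishop--Gromov theorem such a $\gamma$ always exists, so the curvature bounds alone imply $\sigma(D_1)\ne\mathbb C$.
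\end{rem}

\section{The $L^p$ spectrum of $D_p^2$}\label{sec5}

It remains to pass from $D_p$ to its square.

\begin{proof}[Proof of Theorem~\ref{main}: the statements on $D_p^2$]
For $p\in[1,\infty]$ and $z\in\mathbb C$ we have, with equality of domains,
\[
D_p^2-z^2=(D_p-z)(D_p+z)=(D_p+z)(D_p-z).
\]
If both factors are bijective, so is the product. If the product is bijective, then each factor is surjective, because it occurs on the left. Each factor is then also injective, because its kernel lies in that of the product. Since $D_p$ is closed, it follows that
\[
\sigma(D_p^2)=\{z^2:z\in\sigma(D_p)\},
\]
and this set does not depend on $p$. Outside it we have
\[
(D_p^2-z^2)^{-1}=(D_p-z)^{-1}(D_p+z)^{-1}.
\]
Using \eqref{cons} for $p<\infty$, and taking adjoints for $p=\infty$, we deduce that for all $\zeta\in\rho(D_2^2)$
\begin{equation}\label{cons2}
\begin{aligned}
(D_p^2-\zeta)^{-1}&=(D_2^2-\zeta)^{-1}\quad\text{on }L^2\cap L^p,\quad p<\infty,\\
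(D_\infty^2-\zeta)^{-1}&=\bigl((D_1^2-\bar\zeta)^{-1}\bigr)^*.
\end{aligned}
\end{equation}

Now let $\lambda$ be an isolated point of the common spectrum. Integrating over a small circle about $\lambda$, put
\[
P_p=\frac1{2\pi i}\oint(\zeta-D_p^2)^{-1}\,d\zeta,\qquad
Q_p=\frac1{2\pi i}\oint(\zeta-\lambda)(\zeta-D_p^2)^{-1}\,d\zeta .
\]
Then $P_p\neq0$ is the Riesz projection, whose rank is the algebraic multiplicity of $\lambda$. Its range contains $\ker(D_p^2-\lambda)$, and $Q_p=(D_p^2-\lambda)P_p$; see \cite{Kato}*{Sec.~III.6}. By \eqref{cons2}, $P_p=P_2$ and $Q_p=Q_2$ on $C_c^\infty(S)$ for $p<\infty$, while $P_\infty=P_1^*$ and $Q_\infty=Q_1^*$.

For $p<\infty$ the space $P_2(C_c^\infty(S))$ is therefore dense in the range of $P_p$. So these projections all have the same rank, finite or infinite, and $P_\infty=P_1^*$ has that rank too. Moreover $Q_2=0$ by the spectral theorem, and hence $Q_p=0$ for all $p$. The range of $P_p$ is thus exactly $\ker(D_p^2-\lambda)$.
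\end{proof}

\begin{proof}[Proof of Corollary~\ref{spin}]
For the classical Dirac operator $\mathcal R=\mathrm{scal}/4$. If $\mathrm{Ric}\ge-K_0$, then $\mathcal R\ge-nK_0/4$, and Theorem~\ref{main} applies.
\end{proof}

\appendix
\section{On the definition of the square Dirac operator on $L^p$}\label{app}

The theorem of \cite{CG} is stated for operators $H_p$ defined as follows. The operator $H_2$ is the Friedrichs extension of $D^2$ on $C_c^\infty(S)$. It equals $D_2^2$, since the closure of the form $\|Du\|_2^2$ has domain $\dom(D_2)$. For $p<\infty$, $-H_p$ is the generator of the strongly continuous semigroup on $L^p$ that agrees with $e^{-tH_2}$ on $L^2\cap L^p$. Finally, $H_\infty=H_1^*$. The existence of these semigroups is part of that definition, and we have not used it above. For $p<\infty$ the following identity is \cite{CG}*{Cor.~A.2}; in our setting it is immediate.

\begin{lem}
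Under the assumptions of Theorem~\ref{main}, $H_p=D_p^2$ for all $p\in[1,\infty]$.
\end{lem}

\begin{proof}
Let $p<\infty$, and let $\mu>0$ exceed the growth bound of the semigroup on $L^p$. For $f\in C_c^\infty(S)$, \eqref{cons2} gives
\[
(H_p+\mu)^{-1}f=\int_0^\infty e^{-\mu t}e^{-tH_2}f\,dt=(D_2^2+\mu)^{-1}f=(D_p^2+\mu)^{-1}f .
\]
By density the two resolvents are equal, and so $H_p=D_p^2$. Taking adjoints for $p=1$ and using the second line of \eqref{cons2}, we get $H_\infty=D_\infty^2$.
\end{proof}

\end{document}
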